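\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Elementary Certificates and Confidence Sets for Quantum Tomography Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carpentier, Eisert, Gross and Nickl that a quantum state of unknown rank can be recovered from random Pauli measurements at a data-driven stopping time of optimal order, up to logarithms. The proof combines an eigenvalue count with a second moment bound for a sample mean. It uses no restricted isometry property, recovery theorem, sample splitting or exponential inequality. The same eigenvalue count yields their theorem on adaptive confidence sets in nuclear norm, in non-asymptotic form and without a pilot estimator.
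\end{abstract}

\section{Introduction}

Suppose that the $d\times d$ density matrix $\theta$ of a quantum state is observed through the trace regression equations
\begin{equation}\label{model}
Y_i=\tr(X^i\theta)+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with random sensing matrices $X^i$ and centred errors $\varepsilon_i$, and write $\pp_\theta$ for the distribution of the data. If $\theta$ has rank $k$ and the $X^i$ are rescaled random Pauli observables, then about $kd/\epsilon^2$ measurements, up to powers of $\log d$, determine $\theta$ within Frobenius distance $\epsilon$; see \cite{GLFBE10,CP11,L11,FGLE12}. An experimenter who does not know $k$ has to decide from the data when this point has been reached.

Carpentier, Eisert, Gross and Nickl \cite[Theorem 1]{CEGN} proved that such a stopping rule, or `certificate', exists and costs only logarithmic factors. Their proof starts from the restricted isometry property (RIP) of Pauli measurements \cite{L11} and the error bounds for nuclear norm minimisation \cite{CP11}. It then estimates the loss of the resulting estimator from a second sample, by separate constructions for $n<d^2$ and $n\ge d^2$. In \cite[Theorem 4]{CEGN} they also obtain confidence sets that adapt to the rank in nuclear norm. That proof passes through an oracle inequality for a pilot estimator, a rank reduction, a bias correction, an entropy integral and the estimation of all eigenvalues of $\theta$.

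The purpose of this paper is to prove both theorems directly. The difference of two states has trace zero, and if the subtracted state has rank $r$, it has at most $r$ negative eigenvalues. Hence \textit{any} state of low rank that is close to $\theta$ in operator norm is also close to it in Frobenius and nuclear norm, whatever the rank of $\theta$. Exhibiting such a state is already a certificate, so the loss need not be estimated. If $\theta$ has low rank, the search for such a state succeeds, since $\theta$ is a candidate. All that is left is an operator norm bound, and for Pauli design a sample mean provides it. The individual ingredients are known; we prove them in full and attribute them in Subsection \ref{concl}.

\section{The measurement framework}

\subsection{Notation}

Throughout, $d\ge2$ and $\log$ is the natural logarithm. Let $\hh_d$ be the real vector space of Hermitian $d\times d$ matrices over $\mathbb K\in\{\rr,\cc\}$, with inner product $\langle A,B\rangle_F=\tr(AB)$. The Schatten norm $\|A\|_{S_p}$ is the $\ell_p$-norm of the eigenvalues of $A\in\hh_d$. For $p=1,2,\infty$ it is the nuclear norm, the Frobenius norm $\|A\|_F$ and the operator norm $\|A\|_{op}$. We use H\"older's inequality in the form
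\begin{equation}\label{holder}
|\tr(A_1\cdots A_p)|\le\|A_1\|_{S_p}\cdots\|A_p\|_{S_p};
\end{equation}
see \cite[Chapter IV]{B97}. The set of states and its low rank subsets are
$$\Theta_+=\{\rho\in\hh_d:\rho\succeq0,\ \tr\rho=1\},\qquad R^+(k)=R(k)\cap\Theta_+,$$
where $R(k)$ consists of the matrices in $\hh_d$ of rank at most $k$. We write $|C|_{S_1}$ for the nuclear norm diameter of a set $C$. To keep all choices measurable, an element picked from a compact set of matrices is always the lexicographically first one.

\subsection{Sensing matrices and the RIP}

The numbers $\tr(X^iA)$, $A\in\hh_d$, are assumed to be real. They are then unchanged if $X^i$ is replaced by its Hermitian part, so we take $X^i\in\hh_d$. The sequential result concerns the design of \cite[Condition 1b)]{CEGN}.

\begin{condition}[Pauli design]\label{design}
We have $\mathbb K=\cc$, and the $X^i$ are independent and uniform on $\{dE_1,\dots,dE_{d^2}\}$, where $(E_j)$ is an orthonormal basis of $\hh_d$ with $\max_j\|E_j\|_{op}\le K/\sqrt d$.
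\end{condition}

Since $\|E_j\|_F=1$, necessarily $K\ge1$, and the Pauli basis attains $K=1$.

The nuclear norm result concerns general designs, for which the RIP is a hypothesis. Put $\mathcal XA=(\tr(X^iA))_{i\le n}\in\rr^n$. The design has the \textit{RIP of order $s$ with constant $\tau$} if
\begin{equation}\label{RIP}
\Big|\frac1n\|\mathcal XA\|^2-\|A\|_F^2\Big|\le\tau\|A\|_F^2\qquad\text{for all }A\in R(s).
\end{equation}

\subsection{Gaussian and square integrable errors}

We use two noise models. In both, $v>0$ is a known constant.

\begin{condition}\label{noise}
\begin{itemize}
\item[a)] The pairs $(X^i,\varepsilon_i)$ are i.i.d., $\ee(\varepsilon_i\mid X^i)=0$ and $\ee\varepsilon_i^2\le v$.
\item[b)] The errors are independent of the design and form an $N(0,\sigma^2I_n)$ vector with $\sigma^2\le v$.
\end{itemize}
\end{condition}

Part b) is the assumption of \cite{CEGN}, and for Pauli design it implies Part a). Part a) also covers the Bernoulli errors that arise when each Pauli expectation is estimated from $T\ge1$ preparations of the state, with $v=d/T$; see \cite[Subsection 2.3]{CEGN}.

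\section{Main results}

\subsection{A sequential sampling protocol based on a sample mean}

The goal is the following notion from \cite[Definition 1]{CEGN}, stated for the parameter space $\Theta_+$ of their Theorem 1.

\begin{definition}\label{alg}
A rule that stops after $\hat n$ measurements and outputs $\hat\theta$ is an $(\epsilon,\delta)$-adaptive sampling procedure if there are constants $C(\delta),\gamma$ such that, for all $1\le k\le d$ and $\theta\in R^+(k)$,
$$\pp_\theta\Big(\|\hat\theta-\theta\|_F\le\epsilon\ \text{ and }\ \hat n\le C(\delta)\frac{kd(\log d)^\gamma}{\epsilon^2}\Big)>1-\delta.$$
\end{definition}

We may assume $0<\delta<1$. We may also assume $0<\epsilon<\sqrt2$, since any two states are within Frobenius distance $\sqrt2$ and for larger $\epsilon$ no measurement is needed. Set
\begin{equation}\label{tuning}
L_n=\frac1n\sum_{i=1}^nY_iX^i,\qquad \lambda_r=\frac{\epsilon}{\sqrt{8r}},\qquad m=\Big\lceil\frac{1320K^2(1+v)\,d(\log d)^2}{\delta\epsilon^2}\Big\rceil.
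\end{equation}

\medskip
\noindent\textbf{The protocol.} Let $r=1,2,4,\dots$ run through the powers of two below $2d$. At stage $r$, bring the total number of measurements up to $rm$. If there is a state
\begin{equation}\label{test}
\hat\theta\in R^+(r)\quad\text{with}\quad\|L_{rm}-\hat\theta\|_{op}\le\lambda_r,
\end{equation}
stop and output it. If every stage fails, output $I_d/d$.

\begin{theorem}\label{adsamp}
Assume Conditions \ref{design} and \ref{noise}a). For all $1\le k\le d$ and $\theta\in R^+(k)$, with $\pp_\theta$-probability greater than $1-\delta$,
$$\|\hat\theta-\theta\|_F\le\epsilon\qquad\text{and}\qquad\hat n<2km\le\frac{5280K^2(1+v)}{\delta}\cdot\frac{kd(\log d)^2}{\epsilon^2}.$$
Thus the protocol is an $(\epsilon,\delta)$-adaptive sampling procedure with $\gamma=2$.
\end{theorem}

This contains \cite[Theorem 1]{CEGN}. The errors need only two moments, their variance need not be known exactly, and the constant does not depend on $\epsilon$. Each stage can be carried out with one eigendecomposition (Remark \ref{compute}).

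\subsection{A confidence set in trace norm without a pilot estimator}

Now fix $n$ and $0<\delta<1$, and let the design be arbitrary. Put
$$\lambda=4\sqrt{\frac{v\,(5d+\log(6/\delta))}{n}},$$
and collect the states that satisfy the constraint of the matrix Dantzig selector \cite{CP11}:
\begin{equation}\label{feas}
F_n=\Big\{\rho\in\Theta_+:\Big\|\frac1n\sum_{i=1}^n\big(Y_i-\tr(X^i\rho)\big)X^i\Big\|_{op}\le\lambda\Big\}.
\end{equation}
Let $\hat\vartheta$ be an element of $F_n$ of least rank, or $I_d/d$ if $F_n$ is empty. With $\hat k$ the rank of $\hat\vartheta$, define
\begin{equation}\label{conf}
C_n=\{\rho\in\Theta_+:\|\rho-\hat\vartheta\|_{S_1}\le8\hat k\lambda\}.
\end{equation}

\begin{theorem}\label{nuclear}
Assume Condition \ref{noise}b) and let $1\le k\le d$. Suppose that with probability greater than $1-2\delta/3$ the design has the RIP of order $2$ with constant $\tau\le1/(4k)$. Then for all $1\le k_0\le k$ and $\theta\in R^+(k_0)$,
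$$\pp_\theta\big(\theta\in C_n\ \text{ and }\ |C_n|_{S_1}\le16k_0\lambda\big)>1-\delta.$$
\end{theorem}

In the setting of \cite[Theorem 4]{CEGN}, the RIP of order $s$ holds with constant $\tau_n(s)=c\sqrt{sd\,\overline{\log}\,d/n}$, where $\overline{\log}\,d$ is a fixed power of $\log d$, and it is assumed that $k\sqrt{d\,\overline{\log}\,d/n}\to0$. The latter says exactly that $k\tau_n(2)\to0$, so Theorem \ref{nuclear} applies once $\min(n,d)$ is large. The radius in \cite{CEGN} is defined in terms of $\sigma$, which corresponds to $v=\sigma^2$. We then obtain both conclusions of that theorem: coverage $1-\delta$ uniformly over $R^+(k)$, and diameter at most $C(\delta)\sigma k_0\sqrt{d/n}$ on each $R^+(k_0)$, with no logarithmic factor. Its hypothesis on a pilot estimator is not needed.

The set \eqref{conf} has the same form as the one in \cite{CEGN}, with a different centre and rank estimate. What we recover is therefore the existence statement, which is also how the theorem is recorded in \cite[Theorem 3]{CN15}. Any other centre $\tilde\theta$ can be used: the ball around $\tilde\theta$ of radius $\|\tilde\theta-\hat\vartheta\|_{S_1}+8\hat k\lambda$ contains $C_n$, and on the event used in the proof this radius is at most $\|\tilde\theta-\theta\|_{S_1}+16k_0\lambda$.

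\subsection{Conclusions}\label{concl}

Both theorems reduce to an operator norm bound, by way of Lemma \ref{count} below. Xia and Koltchinskii \cite[Section 3]{XK16} proved the inequalities of that lemma with $8r$ in place of $2r$, by a pinching argument. The eigenvalue count that we use instead appears in Coles, Cerezo and Cincio \cite[Lemma 1]{CCC19}. That positivity can take the place of regularisation is the theme of \cite{KKD15}. Lemma \ref{moment} is the matrix form of Nemirovski's inequality. Its proof follows the classical route (see \cite{DGVW10}) through the smoothness of Schatten norms, which is due to Tomczak-Jaegermann \cite{TJ74} and Ball, Carlen and Lieb \cite{BCL94}.

The work closest to our proof of Theorem \ref{adsamp} is \cite{XK16} and that of Gu\c{t}\u{a}, Kahn, Kueng and Tropp \cite{GKKT20}. Both project a linear estimator such as $L_n$, used earlier in \cite{KLT11}, onto $\Theta_+$. They obtain error bounds at a fixed sample size from an analysis of the projection and an exponential inequality for random matrices, and \cite{GKKT20} gives a confidence ball with radius proportional to the rank of the projection. In \eqref{test} the rank is controlled by construction, and neither of these two tools is required. That a low rank estimate can be certified whatever the true rank was already observed in \cite{FGLE12}, where a separate fidelity estimation step is used.

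For Theorem \ref{nuclear} the closest work is that of Li, Rangapuram and Slawski \cite[Sections 2 and 5]{LRS16}, who bound the error of every element of a set like \eqref{feas} under a restricted strong convexity hypothesis; related estimators are studied in \cite{X16,Z26}. Here an element of least rank supplies a data-driven radius, and the step from the RIP to the error bound is a single polarisation. That step is a matrix analogue of the coherence argument for sup-norm bounds in sparse regression \cite{Lo08}. The noise is bounded by the covering argument of \cite{CP11}.

Our arguments depend on the constraint $\theta\in\Theta_+$. They bypass the risk estimation results \cite[Theorems 2 and 3]{CEGN} and do not reprove them. Those results are still needed for the variant of the sequential theorem for isotropic design and unconstrained $\theta$ that is remarked on in \cite{CEGN}.

\section{Proofs}

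\subsection{Proof of Theorem \ref{adsamp}}

Since $(E_j)$ is an orthonormal basis and the errors are conditionally centred,
$$\ee\,Y_1X^1=\sum_j\tr(E_j\theta)E_j=\theta,\qquad\ee\,Y_1^2=\|\theta\|_F^2+\ee\varepsilon_1^2\le1+v.$$
Also $\|X^1\|_{op}^2\le K^2d$. Lemma \ref{moment} below with $Z_i=Y_iX^i$, Markov's inequality and \eqref{tuning} give
$$\pp_\theta\big(\|L_{rm}-\theta\|_{op}>\lambda_r\big)\le\frac{33K^2(1+v)\,d\log d}{rm}\cdot\frac{8r}{\epsilon^2}\le\frac{\delta}{5\log d}.$$
There are $\lceil\log_2d\rceil+1\le3\log_2d<5\log d$ stages. So with probability greater than $1-\delta$ we have $\|L_{rm}-\theta\|_{op}\le\lambda_r$ for all stages $r$, and we argue on this event.

The state $\theta$ itself passes the test \eqref{test} as soon as $r\ge k$. The protocol therefore stops successfully at some stage $r<2k$, and $\hat n<2km$. Its output has rank at most $r$ and satisfies $\|\hat\theta-\theta\|_{op}\le2\lambda_r$. By Lemma \ref{count} below,
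$$\|\hat\theta-\theta\|_F^2\le2r(2\lambda_r)^2=\epsilon^2.$$
Finally, the number rounded up in \eqref{tuning} exceeds one, so rounding at most doubles it. This proves the theorem, given the following two lemmas.

\begin{lemma}\label{count}
If $\Delta=\theta-\rho$ with $\theta\in\Theta_+$ and $\rho\in R^+(r)$, then
$$\|\Delta\|_{S_1}\le2r\|\Delta\|_{op}\qquad\text{and}\qquad\|\Delta\|_F^2\le2r\|\Delta\|_{op}^2.$$
\end{lemma}

\begin{proof}
The quadratic form of $\Delta$ is non-negative on $\ker\rho$, which has codimension at most $r$. So $\Delta$ has at most $r$ negative eigenvalues. As $\tr\Delta=0$, their absolute values add up to $\|\Delta\|_{S_1}/2$. This gives the first bound, and the second follows from $\|\Delta\|_F^2\le\|\Delta\|_{S_1}\|\Delta\|_{op}$.
\end{proof}

\begin{lemma}\label{moment}
For i.i.d.\ random matrices $Z_i\in\hh_d$ with $\ee\|Z_1\|_{op}^2<\infty$,
$$\ee\Big\|\frac1n\sum_{i=1}^nZ_i-\ee Z_1\Big\|_{op}^2\le\frac{33\log d}{n}\,\ee\|Z_1\|_{op}^2.$$
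\end{lemma}

\begin{proof}
Take the even integer $p=2\lceil\log d\rceil$. Then $p-1\le3\log d$ and $d^{2/p}\le e$, so $\|A\|_{op}^2\le\|A\|_{S_p}^2\le e\|A\|_{op}^2$. Given $A,B\in\hh_d$, put $H=A+tB$, $f(t)=\tr H^p$ and $g(t)=f(t)^{2/p}=\|H\|_{S_p}^2$. By \eqref{holder},
$$f''(t)=p\sum_{j=0}^{p-2}\tr(H^jBH^{p-2-j}B)\le p(p-1)\|H\|_{S_p}^{p-2}\|B\|_{S_p}^2.$$
If $H$ never vanishes, the concavity of $x\mapsto x^{2/p}$ yields
$$g''\le\tfrac2pf^{2/p-1}f''\le2(p-1)\|B\|_{S_p}^2.$$
If $H$ vanishes at $t_0$, then $g(t)=(t-t_0)^2\|B\|_{S_p}^2$ and the same bound on $g''$ holds. By Taylor's formula,
$$\|A+B\|_{S_p}^2\le\|A\|_{S_p}^2+g'(0)+(p-1)\|B\|_{S_p}^2,$$
where $g'(0)=2\|A\|_{S_p}^{2-p}\tr(A^{p-1}B)$, read as zero if $A=0$. This term is linear in $B$ and at most $2\|A\|_{S_p}\|B\|_{S_p}$ in absolute value.

Let $B_i=Z_i-\ee Z_i$, and apply the inequality with $A=B_1+\dots+B_{i-1}$ and $B=B_i$. The linear term has mean zero by independence. Summing over $i$,
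$$\ee\Big\|\sum_{i=1}^nB_i\Big\|_{S_p}^2\le(p-1)\,n\,\ee\|B_1\|_{S_p}^2\le3\log d\cdot n\cdot4e\,\ee\|Z_1\|_{op}^2.$$
Divide by $n^2$ and use $12e<33$.
\end{proof}

\begin{remark}[Carrying out the test]\label{compute}\normalfont
Write $L_{rm}=\sum_j\ell_ju_ju_j^*$ with $\ell_1\ge\dots\ge\ell_d$ and $(u_j)$ orthonormal. By Weyl's inequality, the ordered eigenvalues of two Hermitian matrices differ by at most their operator norm distance. So \eqref{test} has a solution if and only if some probability vector $q$, with $q_j=0$ for $j>r$, satisfies $\max_j|q_j-\ell_j|\le\lambda_r$. In that case $\sum_jq_ju_ju_j^*$ is a solution, and the proof above applies to any solution.
\end{remark}

\subsection{Proof of Theorem \ref{nuclear}}

Condition on a design that has the RIP of order $2$ with constant $\tau\le1/(4k)$. It suffices to show that the conclusion fails with conditional probability at most $\delta/3$. Define
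$$W=\frac1n\sum_{i=1}^n\varepsilon_iX^i,\qquad\mathcal MA=\frac1n\sum_{i=1}^n\tr(X^iA)X^i,$$
so that $F_n=\{\rho\in\Theta_+:\|\mathcal M(\theta-\rho)+W\|_{op}\le\lambda\}$.

\medskip
\noindent\textbf{STEP I: The noise.} Let $\mathcal N$ be a maximal $1/4$-separated subset of the unit sphere of $\mathbb K^d$. Comparing volumes gives $|\mathcal N|\le9^{2d}\le e^{5d}$. Every unit vector $w$ is within $1/4$ of some $u\in\mathcal N$, and then $|w^*Ww-u^*Wu|\le\|W\|_{op}/2$. Hence $\|W\|_{op}\le2\max_{u\in\mathcal N}|u^*Wu|$. Each $u^*Wu$ is centred Gaussian with variance $\sigma^2\|\mathcal X(uu^*)\|^2/n^2\le2v/n$, by \eqref{RIP}. Therefore
$$\pp\big(\|W\|_{op}>\lambda\mid X^1,\dots,X^n\big)\le2\exp\Big(5d-\frac{n\lambda^2}{16v}\Big)=\frac\delta3.$$

\medskip
\noindent\textbf{STEP II: The design.} The map $\mathcal D=\mathcal M-\mathrm{id}$ is self-adjoint on $\hh_d$, and \eqref{RIP} says that $|\langle\mathcal DA,A\rangle_F|\le\tau\|A\|_F^2$ on $R(2)$. For rank one orthogonal projections $P,Q$, polarisation gives
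\begin{equation}\label{polar}
|\langle\mathcal DP,Q\rangle_F|\le\frac\tau4\big(\|P+Q\|_F^2+\|P-Q\|_F^2\big)=\tau.
\end{equation}
Taking the supremum over $Q$ shows $\|\mathcal DP\|_{op}\le\tau$. By the spectral decomposition of $A$,
\begin{equation}\label{coh}
\|\mathcal MA-A\|_{op}\le\tau\|A\|_{S_1}\qquad\text{for every }A\in\hh_d.
\end{equation}

\medskip
\noindent\textbf{STEP III: Diameter and coverage.} Suppose $\|W\|_{op}\le\lambda$. Then $\theta\in F_n$, so $\hat k\le k_0$ and $|C_n|_{S_1}\le16k_0\lambda$. Since $\hat\vartheta\in F_n$ as well, $\Delta=\theta-\hat\vartheta$ satisfies $\|\mathcal M\Delta\|_{op}\le2\lambda$. By Lemma \ref{count} and \eqref{coh},
$$\|\Delta\|_{S_1}\le2\hat k\|\Delta\|_{op}\le2\hat k\big(2\lambda+\tau\|\Delta\|_{S_1}\big)\le4\hat k\lambda+\tfrac12\|\Delta\|_{S_1}.$$
Thus $\|\Delta\|_{S_1}\le8\hat k\lambda$, that is, $\theta\in C_n$. This completes the proof.

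\begin{remark}[A weaker rank restriction]\normalfont
Theorem \ref{nuclear} also holds under the RIP of order $2k$ with constant $\tau\le1/18$, if the radius in \eqref{conf} and the diameter bound are doubled. In the setting of \cite{CEGN} this requires only $n\gtrsim kd\,\overline{\log}\,d$, in place of $n\gg k^2d\,\overline{\log}\,d$.

Step I and the bounds $\hat k\le k_0$ and $\|\mathcal M\Delta\|_{op}\le2\lambda$ are unchanged. The count in Lemma \ref{count} and the Cauchy--Schwarz inequality give $\|\Delta\|_{S_1}^2\le4\hat k\|\Delta\|_F^2$. As is customary in compressed sensing, split $\Delta=\sum_j\Delta_j$ into spectral blocks of $k$ eigenvalues each (the last possibly shorter), in decreasing order of absolute value. Then $\|\Delta_{j+1}\|_F\le\|\Delta_j\|_{S_1}/\sqrt k$, so
$$\sum_j\|\Delta_j\|_F\le\|\Delta\|_F+\|\Delta\|_{S_1}/\sqrt k\le3\|\Delta\|_F.$$
Now \eqref{polar} holds for all $P,Q\in R(k)$ of unit Frobenius norm, whence $|\langle\mathcal D\Delta,\Delta\rangle_F|\le9\tau\|\Delta\|_F^2\le\|\Delta\|_F^2/2$. It follows that
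$$\|\Delta\|_{S_1}^2\le4\hat k\|\Delta\|_F^2\le8\hat k\langle\mathcal M\Delta,\Delta\rangle_F\le16\hat k\lambda\|\Delta\|_{S_1}.$$
\end{remark}

\end{document}
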